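# Charged Boson Shells in a Conical Potential with a Positive Cosmological Constant: Existence, Black Hole Interiors and a Sharp Bound on the Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a complex scalar field with potential $V=\frac12m^2(|\Phi|+a)^2$, coupled to a $U(1)$ gauge field and to Einstein gravity. The potential induces a cosmological constant $\Lambda>0$. Kumar, Kulshreshtha and Kulshreshtha found compact charged shells in this theory numerically, for a few parameter values in four dimensions. We prove that such shells exist for all values of the couplings and in every dimension $D\ge4$. They can enclose de Sitter space or any Reissner–Nordström–de Sitter black hole whose event and cosmological horizons are distinct, and they form infinitely many branches. In four dimensions we prove that every shell with empty interior has inner radius $r_i<\Lambda^{-1/2}$, and that this bound is sharp for all couplings. For weak gravitational coupling, the inner radii that occur form exactly the interval $(0,\Lambda^{-1/2})$.

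---

Boson stars are self-gravitating configurations of a complex scalar field. They serve as models of dark matter, as sources of gravitational waves and as alternatives to black holes [1,2]. When the potential has a conical tip at $\Phi=0$, the field can vanish identically outside a bounded region, which may be a ball or a spherical shell. The cavity of a shell can hold a black hole, so shells also bear on the no-hair problem.

Arodź and Lis [3] found compact charged shells in flat space, numerically and by analytic approximation. Kleihaus, Kunz, Lämmerzahl and List [4] coupled them to gravity and placed black holes inside them, for $\Lambda=0$. Hartmann, Kleihaus, Kunz and Schaffer [5] computed neutral shells with $\Lambda>0$ in several dimensions. In four dimensions they observed that their families end at the extremal Schwarzschild–de Sitter (Nariai) configuration.

Kumar, Kulshreshtha and Kulshreshtha [6] obtained charged shells with de Sitter interior for the potential

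$$V(|\Phi|)=\tfrac12m^2(|\Phi|+a)^2,\qquad a>0, \tag{1}$$

and proposed black hole interiors and other dimensions as further problems. They later treated $\Lambda$ as a free parameter [7], and Sawado and Yanai [8] studied a $\mathbb{C}P^N$ analogue. All these gravitating shells were obtained numerically. Existence proofs are available for shells of collisionless matter with small $\Lambda$ [9], but we know of none for compact boson shells.

Here we prove that the shells of [6] exist for all couplings, answer both of the questions raised there for $D\ge 4$, and determine the possible inner radii. The results are stated first, and the proofs are given at the end.

In $D=n+2\ge4$ dimensions the action is

$$S=\int\Big[\frac{R}{16\pi G}-\frac14F_{\mu\nu}F^{\mu\nu}-(D_\mu\Phi)^*D^\mu\Phi-V(|\Phi|)\Big]\sqrt{-g}\,d^Dx,$$

with $D_\mu=\partial_\mu+ieA_\mu$. We use the ansatz of [6],

$$g=-A^2N\,dt^2+N^{-1}dr^2+r^2g_{S^n},\qquad \Phi=\phi(r)e^{i\omega t},\qquad A_\mu dx^\mu=A_0(r)\,dt .$$

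We measure lengths in units of $1/m$ and put

$$h=\frac{\sqrt2e\phi}{m},\qquad b=\frac{\omega+eA_0}{m},\qquad \alpha^2=\frac{4\pi Gm^2}{e^2},\qquad \tilde a=\frac{\sqrt2ea}{m}.$$

The potential then splits into a cosmological constant and the function $U(h)=\lambda|h|+\frac12\mu^2h^2$, where

$$\lambda=\tilde a/2,\qquad \mu^2=1/2,\qquad \kappa=\alpha^2,\qquad \Lambda=2\kappa\lambda^2 . \tag{2}$$

Theorems 1 and 2 do not use the relations (2). They hold for arbitrary $\lambda,\kappa,\Lambda>0$ and $\mu\ge0$, and so also cover the de Sitter case of [7].

With the abbreviations

$$\sigma=A\sqrt N,\quad \Omega=b/\sigma,\quad E=b'/A,\quad q=r^nE,$$
$$K=Nh'^2,\quad T=\Omega^2h^2,\quad P=K+T-2U,$$

the field equations are

$$(r^nANh')'=r^nA\,[\,U'(h)-\Omega^2h\,], \tag{3a}$$

$$q'=\frac{r^nh^2b}{AN}, \tag{3b}$$

$$[r^{n-1}(1-N)]'=\frac2n\,r^n\,[\Lambda+\kappa(K+T+2U+E^2)], \tag{3c}$$

$$\frac{A'}{A}=\frac{2\kappa}{n}\,\frac{r(K+T)}{N}. \tag{3d}$$

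Here $U'(h)=\lambda\,\mathrm{sign}\,h+\mu^2h$ and $\mathrm{sign}\,0=0$. The angular Einstein equation follows from the Bianchi identity. Where $h\equiv0$, the functions $A$ and $q$ are constant and

$$N=1-\frac{2M}{r^{n-1}}+\frac{2\kappa q^2}{n(n-1)r^{2n-2}}-\frac{2\Lambda r^2}{n(n+1)}. \tag{4}$$

A *core* is a solution $N_0$ of the form (4), with parameters $(M_0,q_0)$, of one of two kinds:

- de Sitter space, for which we set $r_+=0$;
- a black hole with event horizon $r_+$ and cosmological horizon $r_c>r_+$. It may be neutral, charged or extremal.

A *shell* around a core is a solution of (3) on an interval $[r_i,r_o]$ with $r_i>r_+$, such that $A,N>0$, $h\in C^{1,1}$, $h\not\equiv0$, and

$$h=h'=0\ \text{ at } r_i \text{ and } r_o,\qquad N(r_i)=N_0(r_i),\qquad q(r_i)=q_0. \tag{5}$$

We continue a shell by the core for $r<r_i$, and by (4) with new parameters $(M,q)$ for $r>r_o$. The resulting metric is $C^2$, so there is no surface layer. A common rescaling of $A$ and $b$ gives $A(r_o)=1$. We call the shell *regular* if $N$ has exactly one zero beyond $r_o$ and this zero, the cosmological horizon, is simple.

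Our first result restricts all shells. It assumes nothing about their thickness, mass or number of nodes.

**Theorem 1.** *Let $D=4$. Every shell around a neutral core, and more generally every shell with $q_0\,b(r_i)\ge0$, satisfies*
$$r_i<\Lambda^{-1/2}.$$

The condition $q_0b(r_i)\ge0$ says that core and shell do not carry opposite charges. The de Sitter horizon lies at $\sqrt3\,\Lambda^{-1/2}$, so the theorem excludes a large part of the static region. For $\alpha^2=0.2$ and $\tilde a=0.5$, values used in [6], it gives $r_i<\sqrt{40}$. The proof also works in the ungauged theory, in agreement with the limit observed in [5].

For the existence result, put $\Gamma(r)=r^{n/2}N_0(r)$. We show below that $\Gamma$ has exactly one critical point $r_*$ in $(r_+,r_c)$. Write $N_*=N_0(r_*)$. For the de Sitter core,

$$r_*^2=\frac{n^2(n+1)}{2(n+4)\Lambda}.$$

For every neutral core in $D=4$ one has $r_*=\Lambda^{-1/2}$.

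**Theorem 2.** *Fix any couplings, any $D\ge4$, any core and any integer $j\ge1$. For all sufficiently small $\varepsilon>0$ there is a regular shell with $\Omega(r_i)=1/\varepsilon$ such that $h$ is positive on $(r_i,r_o)$ and has exactly $j$ maxima. The radii are analytic in $\varepsilon$, and*

$$r_i=r_*+O(\varepsilon),\qquad r_o-r_i=2\pi j\sqrt{N_*}\,\varepsilon+O(\varepsilon^2),$$

$$M-M_0=\frac{8\pi j\kappa\lambda^2}{n}\,r_*^n\sqrt{N_*}\,\varepsilon^3+O(\varepsilon^4),\qquad q-q_0=3\pi j\lambda^2r_*^n\,\varepsilon^4+O(\varepsilon^5).$$

*For a neutral core in $D=4$,*

$$r_i=\Lambda^{-1/2}-\pi j\sqrt{N_*}\,\varepsilon+O(\varepsilon^2),\qquad r_o=\Lambda^{-1/2}+\pi j\sqrt{N_*}\,\varepsilon+O(\varepsilon^2). \tag{6}$$

By (6), the bound of Theorem 1 is sharp for every choice of couplings. Equation (6) also shows that $r_o$ decreases while $r_i$ increases as $r_i/r_o\to1$. This is the behaviour reported numerically in [6], and (6) identifies the limiting radius.

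The black holes of Theorem 2 carry charged scalar hair between their two horizons. This does not contradict the no-hair theorem of An and Li [10], which assumes a smooth potential. As in [4], the field vanishes identically near the horizons.

The third result reaches shells that are not thin.

**Theorem 3.** *Let $D=4$, let the couplings be given by (2) with $\tilde a>0$ fixed, and take the de Sitter core. There are constants $R_0,\alpha_0>0$, depending only on $\tilde a$, with the following properties.*

*(i) For every $\alpha>0$, each $\rho$ with $R_0\le\rho<\Lambda^{-1/2}$ is the inner radius of a regular shell with $h>0$ on $(r_i,r_o)$.*

*(ii) For $0<\alpha\le\alpha_0$, the same holds for each $\rho\in(0,\Lambda^{-1/2})$.*

*Hence, for $\alpha\le\alpha_0$, a shell with inner radius $r_i$ exists if and only if $0<r_i<\Lambda^{-1/2}$.*

The proof of (ii) also covers $\rho=0$. It then yields a solution with $h(0)=0$, which is the transition from stars to shells seen in [6].

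To sum up, charged shells exist throughout the parameter space of the theory, in all dimensions $D\ge4$, with or without a black hole inside. In four dimensions the supremum of the inner radii of empty shells is always $\Lambda^{-1/2}$ and is never attained. At weak coupling every smaller radius occurs.

Several questions remain open. We have not evaluated $R_0$ and $\alpha_0$, and we do not decide which small radii occur at strong coupling. We make no claim about stability or about uniqueness at given $r_i$. Geometries in which $r$ is not monotonic across the shell lie outside the ansatz.

We now give the proofs. They use standard tools: a virial identity of Pohozaev type, Sturm comparison, the overshoot–undershoot argument [11] and the Liouville–Green transformation [12]. The leading profile $1-\cos\tau$ below is the one-dimensional compact Q-ball of [13].

Let $s$ be the proper distance from $r_i$, so that $ds=dr/\sqrt N$, and let a dot denote $d/ds$. Put $x=\dot r/r>0$ and $y=\dot\sigma/\sigma$. Equations (3) give

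$$\ddot h+(nx+y)\dot h+\Omega^2h=U'(h),\qquad \dot\Omega=E-y\Omega,\qquad \dot E=-nxE+\Omega h^2, \tag{7}$$

$$nxy=\frac{n(n-1)(1-N)}{2r^2}-\Lambda-\kappa(E^2-P),\qquad \dot x=x(y-x)-\frac{2\kappa}{n}(K+T). \tag{8}$$

Consequently

$$\dot P=-2(nx+y)K-2yT+2E\Omega h^2. \tag{9}$$

For a general shell these equations hold almost everywhere, which is all we need.

**Proof of Theorem 1.** Put $f=\Lambda-r^{-2}+\kappa E^2$. For $n=2$ the first equation of (8) reads $x(x+2y)=\kappa P-f$. Equations (7)–(9) then give

$$\dot P=x(T-3K)+\frac{(f-\kappa P)(K+T)}{x}+2E\Omega h^2,$$

$$\frac{d}{ds}\frac{\sigma}{x}=\sigma+\frac{\kappa\sigma(K+T)}{x^2},\qquad \frac{d}{ds}(\sigma h\dot h)=\sigma\big(K-T+U+\tfrac12\mu^2h^2-2xh\dot h\big).$$

When these are combined, the terms $\kappa P(K+T)$ cancel and we obtain

$$\frac{d}{ds}\Big(\frac{\sigma P}{x}+2\sigma h\dot h\Big)=\sigma\Big[\mu^2h^2+\frac{2E\Omega h^2}{x}+\frac{f(K+T)}{x^2}-4xh\dot h\Big]. \tag{10}$$

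By (5), the right side has integral zero over the shell.

Suppose that $\Lambda r_i^2\ge1$, and put $L=\ln(r/r_i)$. Then

$$f\ge\frac1{r_i^2}-\frac1{r^2}=\frac{2\sinh L}{rr_i}\ge\frac{2L}{rr_i}. \tag{11}$$

After replacing $b$ by $-b$ if necessary, we have $b,b'\ge0$ at $r_i$. By (3b) these inequalities persist. Hence $E\Omega\ge0$, and $B=r^2b$ is nondecreasing.

Let $\gamma=A(r_i)N(r_i)/r_i$ be the value of $\sigma x$ at $r_i$. Since $\int h\dot h\,ds=0$, identity (10) implies

$$0\ge\int\Big[\frac{\sigma f(K+T)}{x^2}-(4\sigma x-2\gamma)\,h\dot h\Big]ds. \tag{12}$$

From (8) we have $\frac{d}{ds}(r^2\sigma x)=-r^2\sigma(f+2\kappa U)\le0$. Therefore $0<\sigma x\le\gamma$, and so $|4\sigma x-2\gamma|\le2\gamma$.

It remains to bound $K+T$ from below. Define $\xi=\int_0^s ds/(r^2\sigma)$. Since $d\xi=dL/(r^2\sigma x)$ and $r^2\sigma x$ is nonincreasing,

$$\xi\le \frac{L}{r^2\sigma x}. \tag{13}$$

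The scalar equation becomes $h_{\xi\xi}+B^2h=r^4\sigma^2U'(h)$, and its right side has the sign of $h$. We claim that

$$h_\xi^2+B^2h^2\ge h^2/\xi^2. \tag{14}$$

Fix $\xi_1>0$ and put $B_1=B(\xi_1)$. We may assume that $B_1\xi_1<1$ and $h(\xi_1)>0$. Let $\xi_0\ge0$ be the last zero of $h$ before $\xi_1$. Put $\psi=B_1^{-1}\sin B_1(\xi-\xi_0)$, or $\psi=\xi-\xi_0$ if $B_1=0$. On $[\xi_0,\xi_1]$,

$$(h_\xi\psi-h\psi_\xi)_\xi=\psi\,(h_{\xi\xi}+B_1^2h)\ge0 .$$

Thus $h_\xi/h\ge\psi_\xi/\psi>0$ at $\xi_1$. Since $\psi_\xi^2+B_1^2\psi^2=1$, we get $h_\xi^2+B_1^2h^2\ge h^2/\psi^2\ge h^2/\xi_1^2$, which proves (14).

The left side of (14) equals $r^4\sigma^2(K+T)$. With (13) this gives $\sqrt{K+T}\ge x|h|/L$. Also $\sqrt{K+T}\ge|\dot h|$. Using (11), the relation $\sigma/x=Ar$ and the monotonicity of $A$, we find

$$\frac{\sigma f(K+T)}{x^2}\ge\frac{Arf}{L}\,|h\dot h|\ge\frac{2A(r_i)}{r_i}\,|h\dot h|=\frac{2\gamma}{N(r_i)}\,|h\dot h|.$$

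Finally $N(r_i)<1$, because $r(1-N_0)$ is increasing and equals $r_+\ge0$ at $r_+$. The right side of (12) is therefore at least $2\gamma\,(N(r_i)^{-1}-1)\int|h\dot h|\,ds>0$. This is a contradiction. ∎

In the existence proofs we replace $|h|$ by $h$ and $\mathrm{sign}\,h$ by $1$, which makes the equations analytic. We start at a trial radius $\rho$ with $h=h'=0$ and with the core values of $N$ and $q$. If $h$ stays positive up to a double zero, we have a shell of the original equations.

**Proof of Theorem 2.** We first locate $r_*$. The function $r^{1-n/2}\Gamma'$ is a linear combination of $r^{2-2n}$, $r^{1-n}$, $1$ and $r^2$. Its coefficients are respectively $\le0$, $\ge0$, $>0$ and $<0$, and the first vanishes exactly when $q_0=0$.

By Descartes' rule, $\Gamma'$ has at most one positive zero if $q_0=0$ and at most two if $q_0\ne0$, counted with multiplicity. In the second case one zero lies in $(0,r_+]$, since $\Gamma'<0$ near $0$ and $\Gamma'(r_+)\ge0$. In both cases $\Gamma$ has a maximum $r_*$ in $(r_+,r_c)$. So $r_*$ is the only critical point there, $\Gamma''(r_*)<0$, and $r_c$ is a simple zero of $N_0$.

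On the core,

$$Y(r):=nx+4y=\frac{2\Gamma'(r)}{r^{n/2}\sqrt{N_0}},\qquad\text{so}\qquad Y(r_*)=0,\quad Y'(r_*)<0.$$

Now put $s=\varepsilon\tau$, $h=\lambda\varepsilon^2H$ and $\Omega=W/\varepsilon$. The equations become

$$\begin{aligned}
&H_{\tau\tau}+\varepsilon(nx+y)H_\tau+(W^2-\varepsilon^2\mu^2)H=1,\qquad W_\tau=\varepsilon(\varepsilon E-yW),\\
&r_\tau=\varepsilon\sqrt N,\qquad N_\tau=\varepsilon\sqrt N\,N',\qquad E_\tau=-\varepsilon nxE+\lambda^2\varepsilon^4WH^2 .
\end{aligned} \tag{15}$$

Here $x=\sqrt N/r$, while $N'$ and $y$ are given by (3c) and (8), in which $K$, $T$ and $U$ are $O(\varepsilon^2)$. The system is autonomous and analytic, including at $\varepsilon=0$. The quantity

$$\Pi=\frac{P}{\lambda^2\varepsilon^2}=H_\tau^2+(W^2-\varepsilon^2\mu^2)H^2-2H$$

obeys, by (9),

$$\Pi_\tau=-2\varepsilon\big[(nx+y)H_\tau^2+yW^2H^2-\varepsilon EWH^2\big]. \tag{16}$$

Start at $r=\rho$ with $W=1$. At $\varepsilon=0$ the solution is $H=1-\cos\tau$. For small $\varepsilon$, the critical points of $H$ in $[0,2\pi j+1]$ are therefore nondegenerate, analytic in $(\varepsilon,\rho)$, and close to the multiples of $\pi$.

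Let $\tau_l\approx2\pi l$ be the minima, let a subscript $l$ denote evaluation at $\tau_l$, and note that $H_l=O(\varepsilon)$. Then

$$\Pi_l=-H_l\,[\,2+O(\varepsilon)\,],$$

so $H_l$ and $\Pi_l$ have opposite signs and vanish together. The integrals of $\sin^2\tau$ and $(1-\cos\tau)^2$ over one period are $\pi$ and $3\pi$. Hence (16) gives

$$\Pi_l=-2\pi l\,\varepsilon\,Y(\rho)+O(\varepsilon^2). \tag{17}$$

The implicit function theorem, applied to the analytic function $\Pi_j/\varepsilon$, yields an analytic curve $\rho(\varepsilon)=r_*+O(\varepsilon)$ on which $H=H_\tau=0$ at $\tau_j$.

We must check that $H_l>0$ for $0<l<j$ on this curve. Write $X=(r,N,E)$. Since (15) is autonomous,

$$\Pi_{l+1}-\Pi_l=\varepsilon\,\mathcal G(\varepsilon,H_l,W_l,X_l),$$

where $\mathcal G$ is analytic and independent of $l$. Integrating (16) over one period at $\varepsilon=0$ gives $\mathcal G(0,0,W,X)=-2\pi W^{-3}(nx+4y)$, with $x,y$ evaluated at $X$ and $P=0$. On the curve we have:

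- $H_l=O(\varepsilon^2)$ by (17), and $W_l=1+O(\varepsilon)$;
- $r_l=\rho+2\pi l\sqrt{N_*}\,\varepsilon+O(\varepsilon^2)$, so that $Y(r_l)=O(\varepsilon)$;
- $N_l$ and $E_l$ differ from their core values at $r_l$ by $O(\varepsilon^3)$.

It follows that $\Pi_{l+1}-\Pi_l=-2\pi\varepsilon Y(r_l)+c_1\varepsilon^2+O(\varepsilon^3)$, with $c_1$ independent of $l$. Therefore

$$\Pi_{l+1}-2\Pi_l+\Pi_{l-1}=-4\pi^2\sqrt{N_*}\,Y'(r_*)\,\varepsilon^2+O(\varepsilon^3)>0.$$

The sequence $\Pi_l$ is strictly convex and vanishes at $l=0$ and $l=j$. So it is negative in between, and $H>0$ on $(0,\tau_j)$.

The formulas for $r_o-r_i$, $q$ and $M$ follow by integrating $r_\tau=\varepsilon\sqrt N$, (3b) and (3c), using

$$K+T+2U=4\lambda^2\varepsilon^2(1-\cos\tau)+O(\varepsilon^3).$$

The shell is regular because $(M,q)\to(M_0,q_0)$ and $r_c$ is a simple zero of $N_0$.

To prove (6), normalize $\sigma(r_i)=1$ and integrate (10). The first two terms contribute $O(\varepsilon^5)$. So does the last, since $\sigma x$ is constant up to $O(\varepsilon)$, $\int h\dot h\,ds=0$ and $\int|h\dot h|\,ds=O(\varepsilon^4)$. In the remaining term,

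$$K+T=2\lambda^2\varepsilon^2(1-\cos\tau)+O(\varepsilon^3),\qquad f=2r_*^{-3}\big(r_i-r_*+\varepsilon\sqrt{N_*}\,\tau\big)+O(\varepsilon^2).$$

The weight $1-\cos\tau$ is symmetric about $\tau=\pi j$. Hence $r_i-r_*+\pi j\sqrt{N_*}\,\varepsilon=O(\varepsilon^2)$, which gives (6). ∎

**Proof of Theorem 3(i).** We begin with a criterion for regularity. Outside the shell, $(rN)'=1-\Lambda r^2-\kappa q^2/r^2$. Suppose that

$$\kappa r_o^2E(r_o)^2<\tfrac12. \tag{18}$$

At any $r\ge r_o$ where $(rN)'\le0$, we then have $\Lambda r^2>\kappa q^2/r^2$, and so $(rN)''<0$. Thus $N$ has a single, simple zero beyond $r_o$, and the shell is regular.

Put $\nu=1/\rho$, $\zeta=\Lambda\rho^2$ and $\hat r=r/\rho$. By (2), $\kappa=\zeta\nu^2/(2\lambda^2)$, and the initial value of $N$ is $1-\zeta/3$. In (15) we now have $\hat r_\tau=\varepsilon\nu\sqrt N$. Each of $x$, $y$ and $N'$ is $\nu$ times an analytic function of $\varepsilon$, $\zeta$ and the unknowns. So the system is analytic in the parameters on the compact set $(\nu,\zeta)\in[0,1]^2$.

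Hence there is $\varepsilon_1>0$, depending only on $\lambda$, such that the description of the first minimum $\tau_1$ given above holds for all $\varepsilon\le\varepsilon_1$ and all these parameters. Since $\kappa r^2E^2=\zeta\hat r^2E^2/(2\lambda^2)=O(\varepsilon^8)$, we may also assume (18).

At $\nu=0$ we have $x=y=0$. Then $E>0$ for $\tau>0$, and (16) gives $\Pi_1>0$. By compactness there is $R_0\ge1$ such that $\Pi_1>0$ at $\varepsilon=\varepsilon_1$ for all $\nu\le1/R_0$ and $\zeta\in[0,1]$.

Now fix $\alpha$ and $\rho\in[R_0,\Lambda^{-1/2})$. Here $Y(\rho)=2(1-\Lambda\rho^2)/(\rho\sqrt{N_0})>0$, so (17) gives $\Pi_1<0$ for small $\varepsilon$. Therefore $\Pi_1=0$ for some $\varepsilon\in(0,\varepsilon_1)$, and this is the required shell. ∎

For $\rho\le R_0$ the thin-shell expansion does not locate the shell, and we shoot in $\beta=b(\rho)$, with $A(\rho)=1$. In integral form, (3) is a Volterra system for $(h,ANh',b,E,N,A)$. Its kernels $1$, $\bar r$, $\bar r^2/r$ and $\bar r^2/r^2$ are bounded for $\rho\le\bar r\le r\le R$, with $R$ fixed. Extend the unknowns to $[0,\rho]$ by their core values. By Gronwall's inequality, the solution then depends continuously on $(\rho,\beta,\kappa)$ in the supremum norm, including at $\rho=0$ and $\kappa=0$.

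At $\kappa=\Lambda=0$ we have $A=N=1$. With $u=rh$ and $k^2=b^2-\frac12$, the equations reduce to

$$u''+k^2u=\lambda r,\qquad q=r^2b',\qquad q'=u^2b,\qquad u(\rho)=u'(\rho)=q(\rho)=0. \tag{19}$$

For $\beta>0$ the function $b$ is nondecreasing. The quantity $J=(u^2+u'^2/b^2)^{1/2}$ satisfies $J'\le(\lambda r+J/2)/\beta$, so the solution exists for all $r$.

**Lemma.** *There are $0<\beta_1<\beta_2$ and $R>R_0$ such that, for all $\rho\in[0,R_0]$, the solution of (19) has the following properties.*

*(a) If $\beta=\beta_1$, then $u$ takes a negative value in $(\rho,R)$.*

*(b) If $\beta=\beta_2$, then $u>0$ on $(\rho,R]$.*

*(c) If $\beta\ge\beta_1$ and $u\ge0$ on $[\rho,R]$, then $u(R)>0$.*

*Proof.* We choose $\beta_1$ first, then $R$, then $\beta_2$. Two preliminary estimates are needed.

*An upper bound.* If $k(r)\ge1$ and $u\ge0$ on $[r,r+\pi]$, then

$$u(r)\le\frac{\lambda(2r+\pi)}{k(r)^2}. \tag{20}$$

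Indeed, with $k_1=k(r)$ we have $u''+k_1^2u\le\lambda\bar r$ for $\bar r\in[r,r+\pi/k_1]$. Multiplying by $\sin k_1(\bar r-r)$ and integrating gives $u(r)+u(r+\pi/k_1)\le\lambda(2r+\pi/k_1)/k_1^2$.

*Large $\beta$ on a fixed interval.* Put $k_0=k(\rho)$ and $\theta=k_0(r-\rho)$. If $k$ were constant, the solution would be

$$u_0=\frac{\lambda}{k_0^2}\Big[\rho(1-\cos\theta)+\frac{\theta-\sin\theta}{k_0}\Big],\qquad 0\le u_0\le\frac{2\lambda r}{k_0^2}.$$

As long as $|u|\le3\lambda r/k_0^2$, equation (19) gives $b=\beta+O(\beta^{-3})$, and so $k^2-k_0^2=O(\beta^{-2})$. Variation of constants then gives $u-u_0=O(\beta^{-5}r)$. The assumed bound therefore holds on the whole interval, and

$$u=O(\beta^{-2}),\qquad u'=O(\beta^{-1}),\qquad q=O(\beta^{-3}),\qquad b=O(\beta). \tag{21}$$

For $\theta\ge2$ we have $u_0\ge\lambda k_0^{-3}$, so $u>0$. For $0<\theta\le2$ we have $k\le\frac32k_0$, so Sturm comparison shows that the Green function is positive, and again $u>0$. Thus (b) holds for any given $R$ once $\beta_2$ is large.

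*Proof of (a).* Let $\beta$ be small, and suppose that $u\ge0$ on $[\rho,\infty)$. While $k^2\le0$ we have $u''\ge\lambda r$, so $u'\ge0$ and $u\ge\lambda(r-\rho)^3/6$. This forces $b$ to grow, so $k^2$ reaches $0$ at some $r_a$.

Before $r_a$ we have $|k^2|\le\frac12$. On bounded intervals $h$ is then bounded independently of $\beta$, and $b\le C\beta$. Hence $r_a\to\infty$ as $\beta\to0$, uniformly in $\rho$, and $u(r_a)\ge cr_a^3$.

On $[r_a,r_a+1]$, as long as $k\le1$, we have $u''+u\ge0$, and therefore $u\ge u(r_a)\cos1$. If $k\le1$ held on this whole interval, (19) would give $b(r_a+1)\ge cr_a^4$, which is impossible for large $r_a$. So $k=1$ at some $r_b\le r_a+1$, and $u(r_b)\ge cr_a^3$. For small $\beta$ this contradicts (20).

Fix such a value $\beta=\beta_1$. By compactness in $\rho$, (a) holds for all large $R$.

*Proof of (c).* Below, $c$ and $C$ are positive constants that depend only on $\lambda$, $R_0$ and $\beta_1$.

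Let $r\ge r_1:=R_0+1$ and $4r\le R$. Test (19) against $\chi(\bar r/r)$, where $\chi\ge0$ is a fixed smooth bump supported in $[1,2]$. This gives

$$cr^2\le b(2r)^2\int_r^{2r}u\,d\bar r .$$

By the Cauchy–Schwarz inequality, $q(2r)\ge c\,b(r)\,r^3/b(2r)^4$. Since $b(4r)\ge q(2r)/(4r)$, we obtain $b(4r)^5\ge c\,r^2b(r)$.

Thus $p(r)=b(r)/\sqrt r$ satisfies $p(4r)^5\ge c\,p(r)$. By induction, $p$ is bounded below at the points $4^lr_1\le R$. Since $b$ is monotonic and $b\ge\beta$,

$$b\ge c\,w\quad\text{on }[r_1,R],\qquad w:=\beta+\sqrt r. \tag{22}$$

Choose $r_2\ge r_1$, independent of $R$, $\beta$ and $\rho$, such that $b\ge2$ on $[r_2,R]$. There $k^2\ge\frac78b^2$. The bounds (21) hold at $r_2$ uniformly for $\beta\ge\beta_1$; for bounded $\beta$ this follows from continuity. Let $R'\le R$ be maximal such that

$$u\le6\lambda r/b^2\quad\text{on }[r_2,R']. \tag{23}$$

By (20), $R'\ge R-\pi$.

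On $[r_2,R']$ we have $q'\le Cr^2/w^3$, hence $q\le Cr^3/w^3$. Together with (22) and $r\le w^2$, this gives

$$cw\le k\le Cw,\qquad |k'|\le Cr/w^3,\qquad |k''|\le C/w^3 .$$

The function $u_*=\lambda r/k^2$ therefore satisfies $|u_*'|\le C/w^2$ and $|u_*''|\le Cr/w^6$. Put $z=k^{1/2}(u-u_*)$ and $d\vartheta=k\,dr$. Then (19) becomes

$$z_{\vartheta\vartheta}+z=-k^{-3/2}(k^{-1/2})''\,z-k^{-3/2}u_*'' .$$

The amplitude $I=(z^2+z_\vartheta^2)^{1/2}$ consequently obeys

$$I'\le Cw^{-5}I+Cr\,w^{-13/2},\qquad I(r_2)\le C\beta^{-3/2}.$$

The integrals of $w^{-5}$ and $rw^{-13/2}$ over $(0,\infty)$ are $C\beta^{-3}$ and $C\beta^{-5/2}$. Gronwall's inequality gives $I\le C\beta^{-3/2}$, and so

$$\frac{|u-u_*|}{u_*}\le\frac{C}{r}\Big(\frac w\beta\Big)^{3/2}\le Cr^{-1/4}\quad\text{on }[r_2,R'].$$

For large $R$ this implies $\frac12u_*\le u\le\frac32u_*$ at $R'$. The inequality (23) is then strict at $R'$, so $R'=R$. Hence $u(R)\ge\frac12u_*(R)>0$. ∎

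**Proof of Theorem 3(ii).** By part (i) it suffices to treat $\rho\in[0,R_0]$. For small $\kappa$ and all $(\rho,\beta)\in[0,R_0]\times[\beta_1,\beta_2]$, the solution of (3) exists on $[\rho,R]$ and is uniformly close to that of (19). In particular, $A,N>0$ and $\kappa r^2E^2<\frac12$ there.

Near $\rho$ the term $\lambda$ dominates the right side of (3a). So $h>0$ on $(\rho,\rho+d]$ for some $d>0$ that is independent of $(\rho,\beta,\kappa)$. Define

$$\mathcal M(\beta)=\min_{[\rho+d,\,R]}h .$$

At $\kappa=0$ the Lemma gives

$$\mathcal M(\beta_1)<0<\mathcal M(\beta_2),\qquad \max\{h(R),-\mathcal M(\beta)\}>0\quad\text{for all }\beta\in[\beta_1,\beta_2].$$

These are strict inequalities for continuous functions on compact parameter sets. They therefore persist for $\kappa\le\alpha_0^2$, with $\alpha_0>0$ depending only on $\tilde a$.

For such $\kappa$, choose $\beta$ with $\mathcal M(\beta)=0$. Then $h\ge0$ on $[\rho,R]$ and $h(R)>0$. The first zero $r_o>\rho$ of $h$ is an interior minimum, so $h'(r_o)=0$. This gives a shell with $r_i=\rho$, and it is regular by (18). The final assertion of Theorem 3 now follows from Theorem 1. ∎
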